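\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{maintheo}[lem]{MAIN THEOREM}
\newtheorem{remark}[lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}

\begin{document}

\centerline{Dense Orbits and the Boundary in Complex Dynamics}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\Omega\subset\subset\C^m$ be a domain and $F:\Omega\to\C^m$ a holomorphic map. An \emph{orbit} is a sequence $\{p_n\}_{n\ge0}\subset\Omega$ with $p_{n+1}=F(p_n)$. In answer to a question of Cerveau about germs tangent to the identity, Forn\ae ss and Stens\o nes [FS] proved that every orbit is nowhere dense if $\Omega$ has Lipschitz boundary. They also found a dense orbit on a biholomorphic image of the ball, so some condition on the boundary is needed. We study how weak it can be.

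Call $q\in\partial\Omega$ a \emph{graph point} if, in some holomorphic coordinates near $q$,
$$\Omega=\{\operatorname{Im}z_m<r(z_1,\dots,z_{m-1},\operatorname{Re}z_m)\}$$
with $r$ continuous. The other boundary points form a compact set $S(\Omega)$. Recall that a compact set $K\subset\C$ has zero \emph{analytic capacity} exactly when it is removable for bounded holomorphic functions, and that this is so if $K$ has zero length.

\begin{maintheo}
Let $\Omega\subset\subset\C^m$ be a domain. Assume that $S(\Omega)$ has zero length or, more generally, that its projection to each coordinate axis has zero analytic capacity. Then every orbit of every holomorphic map $F:\Omega\to\C^m$ is nowhere dense.
\end{maintheo}

A domain is \emph{fat} if $\Omega=\operatorname{int}\overline\Omega$. It is stated in [FS, Remark 5.4] that fatness is enough when $F$ has discrete fibers. One might hope that fatness is always enough. This is false in every dimension $m\ge2$, even for hyperconvex domains, that is, those with a negative plurisubharmonic exhaustion function. We write $\D(a,r)$ for an open disc and $\D=\D(0,1)$.

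\begin{theo}
Let $m\ge2$, and let $E\subset\overline\D$ be a nowhere dense compact set with connected complement and positive analytic capacity. There are a fat pseudoconvex domain $\Omega\subset\subset\C^m$ and a holomorphic map $F:\Omega\to\overline\Omega$ with an orbit dense in $\Omega$, such that $\partial\Omega$ is Lipschitz outside the set $\{(z,\beta(z)):z\in E\}$ for some holomorphic $\beta:\D(0,2)\to\C^{m-1}$. If $E=[-1,1]$, then $\Omega$ can be taken hyperconvex.
\end{theo}

After scaling, every compact set of positive analytic capacity contains such an $E$ (see Section 2). In this sense the capacity condition of the Main Theorem is sharp. In particular, one exceptional real analytic arc, however short, can produce a dense orbit.

The map in Theorem 1.2 has rank one. For maps of full rank, only the \emph{inner boundary} $I(\Omega)=\operatorname{int}\overline\Omega\setminus\Omega$ matters. We call it \emph{removable} if, for each open $U\subset\operatorname{int}\overline\Omega$, every bounded holomorphic function on $U\cap\Omega$ extends holomorphically to $U$. This holds if $I(\Omega)$ has zero $(2m-1)$-dimensional Hausdorff measure [S]. For $m=1$ it holds exactly when all compact subsets of $I(\Omega)$ have zero analytic capacity.

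\begin{theo}
Let $\Omega\subset\subset\C^m$ be a domain with removable inner boundary. If $F:\Omega\to\C^m$ is holomorphic and $\det F'\not\equiv0$, then every orbit of $F$ is nowhere dense.
\end{theo}

In the plane we obtain a complete answer.

\begin{theo}
Let $\Omega\subset\subset\C$ be a domain. If $I(\Omega)$ is removable, then every orbit of every holomorphic $F:\Omega\to\C$ is nowhere dense. If it is not, then some holomorphic $F:\Omega\to\overline\Omega$ has an orbit dense in $\Omega$.
\end{theo}

Two further theorems carry the proofs. The first excludes dense orbits and the second produces them.

\begin{theo}
Let $f$ be holomorphic on a domain $\Omega\subset\subset\C^m$. Let $V\subset\C^m$ be a domain and $\phi:V\to\overline\Omega$ a holomorphic map with $\phi^{-1}(\Omega)$ dense in $V$. Then $f\circ\phi$ extends holomorphically to $V\setminus\phi^{-1}(S(\Omega))$.
\end{theo}

\begin{theo}
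Let $X,Y\subset\subset\C$ be domains, with $Y$ fat, and let $k:Y\to X$ be holomorphic and nonconstant. Let $Z$ be closed and nowhere dense in $X$, and assume that $Z\cap k(Y)$ contains a compact set of positive analytic capacity. Then there are a holomorphic function $u:X\setminus Z\to Y$ and points $x_n\in X\setminus Z$ such that $x_{n+1}=k(u(x_n))$ for all $n\ge0$ and $\{u(x_n)\}$ is dense in $Y$.
\end{theo}

Section 2 contains the proof of Theorem 1.6. The function $u$ is a limit of functions for which all infinite orbits converge to one fixed point, in the spirit of the Anosov--Katok method [AK]. Each approximation adds a small piece of singular set near that point, which sends a chosen orbit to a chosen target. We use Tolsa's description of analytic capacity [T] to select the pieces.

\medskip

Theorem 1.5, proved in Section 3, is a form of Bremermann's strong continuity principle [B]. It replaces the use in [FS] of envelopes of holomorphy and of Demailly's theorem [D] that bounded Lipschitz pseudoconvex domains are hyperconvex. Demailly's theorem has since been extended to H\"older boundaries by Chen [C] and to continuous boundaries by Wang and Yang [WY]; see also [H], and [NRS] for discs in the closure of such domains. These results suggest the case $S(\Omega)=\emptyset$ of the Main Theorem, but we do not use them.

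\medskip

In Section 4 we obtain Theorem 1.2 by pinching a domain along a dense holomorphic disc. Dense discs go back to Winkelmann [W] and Forstneri\v c and Winkelmann [FW]. Here the disc and the domain must be built together.

\medskip

Section 5 proves the Main Theorem and Theorems 1.3 and 1.4. The plan is that of [FS]: extend all iterates to a fixed ball, then use normal families. Their case analysis of limit maps is replaced by a maximum principle argument.

\section{Proof of Theorem 1.6}

By [T, Theorem 1.2], a compact set has positive analytic capacity if and only if it supports a nonzero positive measure with linear growth and finite Menger curvature. Both properties pass to restrictions of the measure. Take such a measure on a compact subset of $Z\cap k(Y)$. It vanishes on a countable dense family of horizontal lines and on one of vertical lines. Restrict it to a compact set of positive measure missing all these lines, and let $E$ be the support of the restriction.

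Then $E$ is totally disconnected and has no isolated points, and $E\cap\overline\D(e,r)$ has positive analytic capacity for all $e\in E$ and $r>0$. Since $E$ is uncountable, it contains a regular value of $k$. After translating $X$ and $Y$ we may assume
$$0\in E,\qquad 0\in Y,\qquad k(0)=0,\qquad k'(0)\ne0.$$

We use two standard facts.

\smallskip
\noindent(a) If $\psi$ is holomorphic and nonconstant on a plane domain $O$, and $K$ is compact and totally disconnected, then $O\setminus\psi^{-1}(K)$ is a dense subdomain of $O$. Indeed, $\psi^{-1}(K)$ is closed in $O$ and totally disconnected, and such a set does not separate $O$.

\smallskip
\noindent(b) If $K\subset E$ is compact and $f:X\setminus K\to X$ is holomorphic and nonconstant, then a residual set of points have an infinite $f$-orbit avoiding $Z$. Indeed, $f$ is open, so preimages of nowhere dense sets are nowhere dense.

\smallskip
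Let $K\subset E\setminus\{0\}$ be compact, possibly empty, and let $u:X\setminus K\to Y$ be holomorphic with $u(0)=0$. We always write $f=k\circ u$, and likewise $f_t=k\circ u_t$ and $\tilde f=k\circ\tilde u$.

A \emph{trap} is a disc $B$ centered at $0$ such that $\overline B\subset X\setminus K$ and the holomorphic function $f(z)/z$ satisfies $0<|f(z)/z|<1$ on $\overline B$. An \emph{$\epsilon$-chain of length $N$} is a sequence $z_0,\dots,z_N$ with $z_j\in X\setminus K$ and $|z_{j+1}-f(z_j)|<\epsilon$ for $j<N$. We call $u$ \emph{admissible} if
\begin{itemize}
\item[(i)] its image is relatively compact in $Y$, and
\item[(ii)] there are a trap $B$, an $\epsilon>0$ and an $N$ such that every $\epsilon$-chain of length $N$ meets $B$.
\end{itemize}

For example, $u(z)=\lambda z$ is admissible for small $\lambda\ne0$, with $K=\emptyset$.

On a trap we have $|f(z)|\le c|z|$ with $c<1$. So if $u$ is admissible, then for \emph{every} disc $B'$ centered at $0$ there are $\epsilon$ and $N$ such that all $\epsilon$-chains of length $N$ \emph{end} in $B'$.

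Admissibility is stable. Let $\tilde u$ be holomorphic on $X\setminus K$, uniformly close to $u$, and zero at $0$. By Schwarz's lemma $B$ is still a trap, and $\epsilon/2$-chains for $\tilde f$ are $\epsilon$-chains for $f$. Hence $\tilde u$ is admissible.

\begin{lem}
Let $u$ be admissible with trap $B$, and let $U\subset X$ be open and nonempty. Put $u_t(z)=u(z)+tz$. There are arbitrarily small $t\in\C$ for which $f_t^n(x)\in(E\cap B)\setminus\{0\}$ for some $x\in U$ and some $n$.
\end{lem}

\begin{proof}
By (b), choose $x\in U$ whose $f$-orbit avoids $Z$, and hence $K$ and $0$. This orbit enters $B\setminus\{0\}$. So for every small $t_0>0$ the functions $x_n(t)=f_t^n(x)$ are holomorphic and zero-free on $|t|\le t_0$ and tend to $0$ uniformly. Therefore
$$x_{n+1}(t)/x_n(t)\longrightarrow\lambda(t):=f'(0)+tk'(0)$$
uniformly. Choose branches successively so that $\log x_{n+1}-\log x_n\to\log\lambda$. Then $\frac1n\log x_n\to\log\lambda$ uniformly.

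Since $\lambda$ is nonconstant, Rouch\'e's theorem gives $s>0$ such that, for large $n$, the function $\log x_n$ takes every value in $\D(n\log\lambda(0),ns)$. For large $n$, then, $x_n$ takes every value in the annulus $|\lambda(0)|^{n+1}\le|z|\le|\lambda(0)|^n$. These annuli fill a punctured neighborhood of $0$, and $0$ is not isolated in $E$.
\end{proof}

\begin{lem}
Let $u$ be admissible with trap $B$. Let $U\subset X$ and $W\subset Y$ be open and nonempty, and suppose that $f^n(x)=e\in(E\cap B)\setminus\{0\}$ with $x\in U$. Then $u$ is a locally uniform limit on $X\setminus E$ of admissible functions $\tilde u$ such that $\tilde u(\tilde f^n(\tilde x))\in W$ for some $\tilde x\in U$.
\end{lem}

\begin{proof}
We first join $u(e)$ to $W$ by a disc whose forward images stay away from $e$. Choose a trap $B'\subset B$ with $e\notin\overline{B'}$. Choose $\epsilon_0,N$ such that all $\epsilon_0$-chains of length $N$ end in $B'$. Put
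$$O=\{y\in Y:\ f^j(k(y))\notin K\cup\{e\}\text{ for }j=0,\dots,N\}.$$
By (a), applied $N+1$ times, $O$ is a dense subdomain of $Y$. It contains $u(e)$, because the orbit of $k(u(e))=f(e)$ stays in $\{|z|<|e|\}\subset B$.

Choose $w\in O\cap W$ with $w\ne u(e)$. The Riemann map of a thin neighborhood of an arc from $u(e)$ to $w$, restricted to a slightly smaller disc, gives a function $\tau$ holomorphic near $\overline\D$ with
$$\tau(\overline\D)\subset O,\qquad\tau(0)=u(e),\qquad\tau(a)=w,\qquad 0<|a|<1.$$
Let $T=k(\tau(\overline\D))$. The compact sets $T,f(T),\dots,f^N(T)$ miss $K\cup\{e\}$. By continuity there are $0<\epsilon\le\epsilon_0$ and a disc $P$ centered at $e$, with $\overline P\subset B\setminus\overline{B'}$, such that
\begin{equation}\tag{$*$}
\text{no $\epsilon$-chain for $f$ of length $\le N$ starting within $\epsilon$ of $T$ meets $P$.}
\end{equation}
This remains true if $P$ is shrunk.

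\smallskip
Next we define $\tilde u$. For small $r>0$ let $K_r=E\cap\overline\D(e,r)$. This set has positive analytic capacity, so there is a holomorphic function $g$ on the domain $\widehat\C\setminus K_r$ with $g(\infty)=0$ and $\sup|g|=1$. By Schwarz's lemma, $|g(z)|\le r/|z-e|$. Since $|g|$ takes every value in $(0,1)$, we may rotate $g$ so that $g(q)=a$ at some point $q$. Then $|q-e|\le r/|a|$. On $X\setminus(K\cup K_r)$ put
$$\tilde u=u+\tau\circ g-\tau(g(0)).$$
We have $\tilde u(0)=0$. As $r\to0$, $\tilde u\to u$ uniformly outside any neighborhood of $e$. On $P\setminus K_r$,
$$|\tilde u-\tau\circ g|\le\sup_P|u-u(e)|+o(1).$$
Fix $P$ small enough. Then, for all small $r$, the function $\tilde u$ satisfies (i), the disc $B'$ is a trap for it, and
$$|\tilde f-f|<\epsilon/2\ \text{ on }X\setminus(K\cup P),\qquad
\operatorname{dist}(\tilde f,T)<\epsilon/2\ \text{ on }P\setminus K_r.$$

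To check (ii), let $z_0,\dots,z_{2N}$ be an $\epsilon/2$-chain for $\tilde f$. Each step that starts outside $P$ is a step of an $\epsilon$-chain for $f$. If $z_0,\dots,z_{N-1}\notin P$, it follows that $z_N\in B'$. Otherwise $z_j\in P$ for some $j<N$, and $z_{j+1}$ is within $\epsilon$ of $T$. By $(*)$ and induction, $z_{j+1},\dots,z_{j+1+N}$ is an $\epsilon$-chain for $f$ outside $P$, so it ends in $B'$. Thus $\tilde u$ is admissible.

\smallskip
Finally, none of $x,\dots,f^{n-1}(x)$ equals $e$, since $e$ is not periodic. So $\tilde f^n\to f^n$ uniformly near $x$ as $r\to0$. Also $q\to e$, and $f^n$ is nonconstant near $x$. By Hurwitz's theorem, for small $r$ there is $\tilde x\in U$ with $\tilde f^n(\tilde x)=q$. Moreover
$$\tilde u(q)=u(q)+w-\tau(g(0))\longrightarrow w\in W.\qedhere$$
\end{proof}

\noindent{\bf Completion of the proof of Theorem 1.6.}
Let $\mathcal A$ be the closure of the set of admissible functions in the Fr\'echet space $\mathcal O(X\setminus E)$. Nonconstant members of $\mathcal A$ take values in $\operatorname{int}\overline Y=Y$. For nonempty open sets $U\subset X$ and $W\subset Y$, let $\mathcal A(U,W)$ consist of the nonconstant $u\in\mathcal A$ such that, for some $x\in U$ and some $n$,
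\begin{equation}\tag{$**$}
x,f(x),\dots,f^n(x)\notin E\quad\text{and}\quad u(f^n(x))\in W.
\end{equation}
This set is open in $\mathcal A$. It is dense by Lemmas 2.1 and 2.2, since by (b) we can move $\tilde x$ slightly to make its orbit avoid $E$.

By Baire's theorem some $u$ belongs to $\mathcal A(U,W)$ for all $U$ and $W$ in countable bases of $X$ and $Y$. For this $u$ and each basic $W$, the points $x$ satisfying $(**)$ for some $n$ form a dense open subset of $X$. Choose $x_0$ in all these sets and in the residual set of (b), and put $x_n=f^n(x_0)$.\qed

\section{Proof of Theorem 1.5}

Since $\phi^{-1}(\Omega)$ is dense, local extensions agree on overlaps. It therefore suffices to extend $f\circ\phi$ near a point $x\in V$ for which $\phi(x)$ is a graph point. Use the coordinates in which $\partial\Omega$ is a graph, and put $\nu=(0,\dots,0,-i)$. Write $P(a,\rho)$ for the polydisc with center $a$ and radius $\rho$.

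Choose $\rho,\delta>0$ so small that, for $y\in\overline P(x,3\rho)\subset V$, the point $\phi(y)+t\nu$ lies in the coordinate patch when $|t|\le\delta$, and lies in $\Omega$ when $0<t\le\delta$. Choose $a\in P(x,\rho)$ with $\phi(a)\in\Omega$. For some $0<s<\min(\rho,\delta)$, the function
$$\Psi(y,t)=f(\phi(y)+t\nu)$$
is holomorphic near $\overline P(a,s)\times\overline\D(0,s)$ and near $\overline P(a,2\rho)\times(0,s]$. Expand it as $\sum_\alpha c_\alpha(t)(y-a)^\alpha$. For each $0<\epsilon<s$, Cauchy's estimates give a constant $M_\epsilon$ with
$$|c_\alpha(t)|\le M_\epsilon s^{-|\alpha|}\ \text{ for }|t|\le s,\qquad
|c_\alpha(t)|\le M_\epsilon(2\rho)^{-|\alpha|}\ \text{ for }t\in[\epsilon,s].$$
Let $\omega(t)$ be the harmonic measure of the slit in $\D(0,s)\setminus[\epsilon,s)$. By the two constants theorem,
$$|c_\alpha(t)|\le M_\epsilon R(t)^{-|\alpha|},\qquad R(t)=(2\rho)^{\omega(t)}s^{1-\omega(t)}.$$
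Now $\omega(0)=\frac2\pi\arcsin\frac{s-\epsilon}{s+\epsilon}$ tends to $1$ as $\epsilon\to0$. So we can fix $0<\sigma<\epsilon$ such that $R(t)>3\rho/2$ for $|t|<\sigma$.

The series then defines a holomorphic function $\tilde\Psi$ on $P(a,3\rho/2)\times\D(0,\sigma)$, and $\tilde\Psi(y,t)=\Psi(y,t)$ for real $t\in(0,\sigma)$. Letting $t\searrow0$, we get $\tilde\Psi(y,0)=f(\phi(y))$ for every $y\in P(a,3\rho/2)$ with $\phi(y)\in\Omega$. As $x\in P(a,3\rho/2)$, this is the required extension.\qed

\section{Proof of Theorem 1.2}

Write points of $\C^m$ as $(z,w)\in\C\times\C^{m-1}$. Let $\B$ be the unit ball of $\C^{m-1}$ and $\Pi=\D(0,5)\times\B$.

\medskip
\noindent{\bf Step 1: A family of pinched domains.}
If $E=[-1,1]$, let $G(z)=\log|z+\sqrt{z^2-1}|$ be its Green function. Otherwise let $G(z)=\operatorname{dist}(z,E)$. In both cases $G\ge0$ is continuous and vanishes exactly on $E$, and $G\ge1/2$ for $|z|\ge3/2$. Off $E$, the function $G$ is locally Lipschitz and $-\log G$ is subharmonic.

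Given $\beta$ holomorphic near $\overline\D(0,2)$ with $\|\beta\|<1/2$, put
$$\rho_\beta(z,w)=\max\{\|w-\beta(z)\|^2-8G(z),\,-1\}\quad\text{for }|z|\le2,$$
and $\rho_\beta=-1$ for $|z|>2$. On $\overline\Pi$ this function is continuous and equals $-1$ where $|z|\ge3/2$. Define
$$\Omega_\beta=\{(z,w)\in\Pi:\rho_\beta(z,w)<0\}.$$
The fiber over $z$ is empty for $z\in E$, and is nonempty and convex for $z\in\D(0,5)\setminus E$. Hence $\Omega_\beta$ is connected.

Over $|z|>3/2$ the domain agrees with $\Pi$. Over $|z|<2$ it is a sublevel set of the plurisubharmonic function $\log\|w-\beta(z)\|^2-\log G(z)$ on $(\D(0,2)\setminus E)\times\B$. So it is pseudoconvex. If $E=[-1,1]$, then $G$ is harmonic off $E$, and $\max\{\rho_\beta,|z|-5,\|w\|-1\}$ is a negative plurisubharmonic exhaustion function.

Let $(z,w)$ be a boundary point. There are three cases.
\begin{itemize}
\item If $\rho_\beta(z,w)<0$, the domain agrees nearby with the convex set $\Pi$.
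\item If $\rho_\beta(z,w)=0$ and $z\notin E$, then $w\ne\beta(z)$. The function $\rho_\beta$, and also $\|w\|-1$ if it vanishes at the point, is Lipschitz nearby and decreases at a definite rate in the direction $(0,\beta(z)-w)$.
\item If $z\in E$, then $w=\beta(z)$, and the point is a limit of points $(z,w')$ with $\rho_\beta>0$.
\end{itemize}
In the first two cases the boundary is Lipschitz near the point. In all three the point is a limit of exterior points, so $\Omega_\beta$ is fat.

\medskip
\noindent{\bf Step 2: A dense disc through the pinch.}
Let $Q_0=\overline\D(0,3)$. Let $Q\supset Q_0$ be compact, and let $\theta=(k,b):Q\to\C\times\C^{m-1}$ be continuous, and holomorphic in the interior. Suppose that
\begin{equation}\tag{1}
\|\theta(\zeta)-(\zeta,0)\|<1/2\quad\text{on }Q_0.
\end{equation}
By Rouch\'e's theorem, $k$ takes each value in $\D(0,5/2)$ exactly once on $Q_0$. So $\beta=b\circ(k|_{Q_0})^{-1}$ is holomorphic on $\D(0,5/2)$, satisfies $\|\beta\|<1/2$, and depends continuously on $\theta$. Write $\Omega(\theta)=\Omega_\beta$. By construction, $\theta(\zeta)\in\Omega(\theta)$ whenever $\zeta\in Q_0$ and $k(\zeta)\notin E$.

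Call $\theta$ \emph{good on $Q$} if (1) holds and
\begin{equation}\tag{2}
\theta(Q\setminus\operatorname{int}Q_0)\subset\Omega(\theta).
\end{equation}
This is an open condition in the uniform norm on $Q$.

Let $\{a_j\}$ list each point of $\C^m$ with rational real and imaginary parts infinitely often. Start with $\theta_0(\zeta)=(\zeta,0)$ on $Q_0$. Suppose that the polynomial map $\theta_j$ is good on a smoothly bounded closed Jordan domain $Q_j\subset\D(0,4)$. Attach to $Q_j$ a short outward normal segment $J$. Continue $\theta_j|_{Q_j}$ along $J$ by a path in $\Omega(\theta_j)$, ending at $a_j$ if $a_j\in\Omega(\theta_j)$. The resulting map is good on $Q_j\cup J$.

By Mergelyan's theorem we can approximate it within any $\epsilon_j>0$ by a polynomial map $\theta_{j+1}$ that is good on $Q_j\cup J$. Then $\theta_{j+1}$ is also good on a smoothly bounded closed Jordan domain $Q_{j+1}\subset\D(0,4)$ containing $Q_j\cup J$ in its interior.

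If the $\epsilon_j$ decrease fast enough, the $\theta_j$ converge on the simply connected domain $\bigcup Q_j$ to a holomorphic map $\theta$ that is good on every $Q_j$. Put $\Omega=\Omega(\theta)$. Each rational point of $\Omega$ lies in $\Omega(\theta_j)$ for all large $j$, and so is in the closure of the image of $\theta$. After composing with a Riemann map, we have a holomorphic map $\theta=(k,b):\D\to\Pi$ such that
$$E\subset k(\D),\qquad \theta(\D\setminus k^{-1}(E))\subset\Omega,\qquad\overline{\theta(\D)}=\overline\Omega.$$

\medskip
\noindent{\bf Step 3: The map.}
Apply Theorem 1.6 with $X=\D(0,5)$, $Y=\D$ and $Z=E$, to get $u$ and $\{x_n\}$. The first coordinate maps $\Omega$ into $X\setminus E$, so
$$F(z,w)=\theta(u(z))$$
defines a holomorphic map $\Omega\to\overline\Omega$. Put $p_n=\theta(u(x_n))$. Its first coordinate is $x_{n+1}\notin E$. Hence $p_n\in\Omega$ and $F(p_n)=p_{n+1}$. Since $\{u(x_n)\}$ is dense in $\D$, the orbit $\{p_n\}$ is dense in $\Omega$.\qed

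\section{Proof of the Main Theorem}

\begin{lem}
Let $\{p_j\}_{j\ge0}$ be a bounded sequence in $\C^m$, and let $V$ be a ball in which it is dense. Then there cannot exist holomorphic maps $F_n:V\to\C^m$, $n\ge0$, such that $F_n(p_j)=p_{j+n}$ whenever $p_j\in V$.
\end{lem}

\begin{proof}
Suppose they exist. By density they are uniformly bounded, so their closure $\mathcal G$ in the topology of locally uniform convergence is compact. Also by density, $F_{n+l}=F_n\circ F_l$ on $F_l^{-1}(V)$. Passing to limits, we find for any $G,H\in\mathcal G$ a map $L\in\mathcal G$ with
\begin{equation}\tag{3}
L=H\circ G\ \text{ on }G^{-1}(V),\qquad L=G\circ H\ \text{ on }H^{-1}(V).
\end{equation}

Fix a point $a\in V$ of the sequence. The points $F_n(a)$ are dense in $V$, so for each $q\in V$ we can choose $G_q\in\mathcal G$ with $G_q(a)=q$. Evaluating (3) at $a$ gives $G_q(z)=G_z(q)$ for $q,z\in V$. Thus $G_q(z)$ is holomorphic in each variable, hence in both, and $G_a$ is the identity. Fix a vector $v\ne0$. The map $\xi(q)=G_q'(a)v$ is holomorphic on $V$, and $\xi(a)=v$.

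By (3), for $H\in\mathcal G$ and $q\in V$ there is $H_q\in\mathcal G$ equal to $H\circ G_q$ near $a$. It satisfies
$$H_q(a)=H(q),\qquad H_q'(a)v=H'(q)\xi(q).$$
Let $M\ge\|v\|$ be the maximum of the Euclidean norm $\|H'(a)v\|$ on $\mathcal G$, and let $\mathcal M$ be the compact set where it is attained. If $H\in\mathcal M$, the holomorphic map $q\mapsto H'(q)\xi(q)$ has norm at most $M$, with equality at $a$. It is therefore constant, and $H_q\in\mathcal M$ for all $q\in V$.

Now choose $H\in\mathcal M$ with $\|H(a)\|$ maximal. Then $\|H(q)\|=\|H_q(a)\|\le\|H(a)\|$ for all $q\in V$, so $H$ is constant. This contradicts $\|H'(a)v\|=M>0$.
\end{proof}

\begin{lem}
Let $\psi$ be a nonconstant holomorphic function on a domain $V\subset\C^m$, and let $K\subset\C$ be a compact set of zero analytic capacity. Then every bounded holomorphic function on $V\setminus\psi^{-1}(K)$ extends holomorphically to $V$.
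\end{lem}

\begin{proof}
The set $K$ is totally disconnected, so $\psi^{-1}(K)$ is nowhere dense. Near a point where $d\psi\ne0$, take $\psi$ as the coordinate $z_1$. Surround the value of $\psi$ at this point by a small smooth Jordan curve missing $K$. The function extends across $K$ on each line parallel to the $z_1$-axis. Hence its Cauchy integral in $z_1$ over the curve is a local holomorphic extension. These extensions have the same bound, and Riemann's theorem removes the analytic set $\{d\psi=0\}$.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
Suppose that an orbit $\{p_j\}$ is dense in a ball $V$. We construct the maps $F_n$ excluded by Lemma 5.1, starting with the identity $F_0$.

Assume that $F_n$ is given. It sends the dense set $\{p_j\}\cap V$ into $\Omega$. So $F_n(V)\subset\overline\Omega$, and $O=F_n^{-1}(\Omega)$ is open and dense in $V$. The map $F\circ F_n$ is holomorphic on $O$ and sends the same dense set into $\Omega$, so it is bounded, even if $F$ is not. It suffices to extend it holomorphically to $V$, and to call the extension $F_{n+1}$.

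If $F_n$ is constant, then $O=V$ and there is nothing to prove. Otherwise let $\psi$ be a nonconstant coordinate of $F_n$, and let $K$ be the projection of $S(\Omega)$ to the corresponding axis. By Theorem 1.5, $F\circ F_n$ extends to the set $V\setminus F_n^{-1}(S(\Omega))$, which contains $V\setminus\psi^{-1}(K)$. This extension is bounded because $O$ is dense. By Lemma 5.2 it extends to $V$.\qed

\medskip
\noindent{\bf Proof of Theorem 1.3.}
We repeat the induction, with the additional hypothesis $\det F_n'\not\equiv0$. Near a point where $\det F_n'\ne0$, the map $F_n$ is a biholomorphism onto an open set $U\subset\overline\Omega$, and so $U\subset\operatorname{int}\overline\Omega$. Since $F\circ F_n$ is bounded, $F$ is bounded on $U\cap\Omega$, and it extends to $U$ by removability.

Thus $F\circ F_n$ extends boundedly to $V\setminus\{\det F_n'=0\}$, and then to $V$ by Riemann's theorem. As $\Omega$ is connected, $\det F'$ vanishes on no open set. The chain rule gives $\det F_{n+1}'\not\equiv0$, which completes the induction.\qed

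\medskip
\noindent{\bf Proof of Theorem 1.4.}
Constant functions have finite orbits, and Theorem 1.3 applies to all others. This gives the first statement. If $I(\Omega)$ is not removable, it contains a compact set of positive analytic capacity. Apply Theorem 1.6 with $X=Y=\operatorname{int}\overline\Omega$, $k(z)=z$ and $Z=I(\Omega)$, and take $F=u$.\qed

\begin{remark}
For $m\ge2$, the Main Theorem and Theorem 1.2 identify the critical size of the exceptional set, but they do not characterize the domains that carry a somewhere dense orbit. In particular, we do not know whether such an orbit can occur when $\partial\Omega$ is a topological hypersurface bounding $\Omega$ from one side, or whether Theorem 1.3 has a converse when $m\ge2$.
\end{remark}

\end{document}
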